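\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\C}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Gromov--Witten Invariants and the Symplectic Cones\\[4pt] of Blown-up Fano Threefolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We blow up an arbitrary Fano threefold $Y$ along a symplectic curve of large genus in an admissible homology class, and determine all cohomology classes of symplectic forms in the resulting deformation class. They form the open cone spanned by the K\"ahler cone of $Y$ and the first Chern class of the blow-up. Every wall of this cone is given by a Gromov--Witten invariant, although the cone contains classes which are not K\"ahler for any complex structure.
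\end{abstract}

\section{Introduction}

One of the first uses of Gromov--Witten invariants was Ruan's transfer of Mori's extremal rays to symplectic manifolds \cite{R1}. The theory was developed for semi-positive manifolds by Ruan and Tian \cite{RT}, and for all closed symplectic manifolds in \cite{FO,LT,R2}, among other works. Li and Sheng \cite{LS} express the invariants as integrals over the top stratum of a virtual neighborhood and derive their axioms. A homology class with a nonzero invariant has positive area for every form in a given deformation class. Thus the invariants bound the set of symplectic classes, and one wants to know when the bound is attained.

In dimension four there is a complete answer for $b^+=1$, see \cite{MP,B,LL}. It rests on the fact that the curves which give the obstructions are also hypersurfaces, along which one can inflate. This fails in dimension six, where much less is known. For a Fano threefold the bound is just the K\"ahler cone \cite{R1}. The ball packing problem, which concerns blow-ups at points, is solved in higher dimensions in the recent preprint \cite{O}. Symplectic forms on sphere bundles which are not K\"ahler appear in \cite{K,Lin,LP}.

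In this paper we treat blow-ups along curves, for all $105$ families of Fano threefolds. We place the curve on an anticanonical K3 surface and inflate along its proper transform. Since a K3 surface has $b^+=3$, the inflation can be continued for all time, far beyond the classes allowed by the Hodge index theorem. The WDVV equation then shows that nothing more is possible.

The two ingredients have clear predecessors. The use of a second positive direction in a four-dimensional reduced space is due to Karshon \cite{K} and Lin \cite{Lin}; Tolman \cite{T} used it for K3 surfaces. For complex curves in $\PP^3$, Gathmann \cite{Ga} obtained Cayley's multisecant formulas from the WDVV equation. We now describe the results.

\subsection{The blow-up and its cone}

Let $Y$ be a smooth Fano threefold. Write $c_1=c_1(Y)$, and let $\NE(Y)$ be its Mori cone. We identify $H^4$ with $H_2$. Fix a nonzero integral class $A\in\NE(Y)$ and an integer $g\ge1$. For every K\"ahler form on $Y$ there is a connected symplectic surface $C\subset Y$ of genus $g$ in the class $A$. Let
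\[
\pi:X=X(A,g)\to Y
\]
be the blow-up along $C$, with exceptional divisor $E$ and exceptional fiber $f$. The deformation class of the blow-up forms depends only on $(Y,A,g)$, see \S\ref{blowup}. Denote by
\[
\C(X)\subset H^2(X;\R)
\]
the set of classes of symplectic forms which can be joined to a blow-up form by a path of symplectic forms. Since $c_1(X)=c_1-E$, every class in $H^2(X;\R)$ is uniquely of the form $\kappa+t\,c_1(X)$ with $\kappa\in H^2(Y;\R)$ and $t\in\R$. Put
\[
v=c_1(X)^3=c_1^3-2c_1\cdot A+2g-2 .
\]

\subsection{Inflation}

In \S\ref{k3} and \S\ref{inflation} we prove

\begin{theorem}\label{lower}
Let $\kappa$ be a K\"ahler class on $Y$. Suppose that
\begin{equation}\label{cond}
v>0,\qquad \kappa\cdot(c_1^2-A)>-\sqrt{v\,(c_1\cdot\kappa^2)} .
\end{equation}
Then $\kappa+t\,c_1(X)\in\C(X)$ for every $t>0$.
\end{theorem}

\subsection{Gromov--Witten invariants and the walls}

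We call $A$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $A\cdot P\ge1$ for the exceptional divisor $P$ of every divisorial extremal contraction of $Y$, and $A\cdot P\ge 2$ if $P$ is contracted to a smooth point.
\item[(A2)] $A\cdot F\ne2$ if $Y$ is a $\PP^2$-bundle over $\PP^1$ with fiber $F$, and $\deg A\ne4$ if $Y$ is the quadric.
\item[(A3)] $A\cdot F\le c_1^2\cdot F$ for every nef class $F$ with $c_1\cdot F^2=0$.
\end{itemize}
The class $A=c_1^2$ is admissible on every Fano threefold. If $b_2(Y)=1$, every class of positive degree is admissible, except the class of degree four on the quadric.

For $b\in H_2(X;\Z)$ with $c_1(X)\cdot b=0$, let $N_b$ be the genus zero invariant without insertions. In \S\ref{gw} and \S\ref{rays} we prove

\begin{theorem}\label{upper}
Suppose that $A$ satisfies {\rm(A1)} and {\rm(A2)} and that $g$ is sufficiently large. Then every extremal ray of $\NE(Y)$ contains a class $\beta$ with $N_{\beta-(c_1\cdot\beta)f}\ne0$.
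\end{theorem}

Our main result says that these two bounds meet.

\begin{theorem}\label{main}
Let $Y$ be any Fano threefold and let $A$ be admissible. There is $g_0=g_0(Y,A)$ such that for all $g\ge g_0$
\[
\C(X)=\{\kappa+t\,c_1(X)\mid \kappa \text{ is a K\"ahler class on }Y,\ t>0\}.
\]
\end{theorem}

Equivalently, for a K\"ahler class $\omega$ the class $\omega-tE$ lies in $\C(X)$ exactly when $t>0$ and $\omega-tc_1$ is K\"ahler. So the supremum of the blow-up parameter is the nef threshold of Mori theory. For $\PP^3$ the statement is effective. Let $H$ be the hyperplane class and put
\[
Q(d,g)=\tfrac1{12}(d-2)(d-3)^2(d-4)-\tfrac12\,g\,(d^2-7d+13-g).
\]
This is Cayley's number of quadrisecant lines.

\begin{theorem}\label{p3}
Let $X$ be the blow-up of $\PP^3$ along a connected symplectic curve of degree $d$ and genus $g\ge1$. Suppose that $g>1+d^2/8$, or that $d\le15$ and $g\ge4d-30$. If $Q(d,g)\ne0$, then
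\[
\C(X)=\{aH-bE\mid 0<4b<a\}.
\]
\end{theorem}

For example, let $C$ be a smooth plane curve of degree $d\ge5$, $d\ne13$. Here $Q=-d(d-2)(d-3)(d-13)/24$. The K\"ahler cone of the projective threefold $X$ is $0<b<a/d$, while its symplectic cone is $0<b<a/4$.

\begin{corollary}\label{cor}
In the situation of Theorem \ref{main}, the following hold for large $g$.
\begin{itemize}
\item[(1)] The class $c_1(X)$ lies in the closure of $\C(X)$, but not in $\C(X)$.
\item[(2)] The classes in $\C(X)$ near $c_1(X)$ are not K\"ahler for any complex structure on $X$.
\item[(3)] For the forms in these classes, $E$ is not represented by a symplectic hypersurface.
\end{itemize}
\end{corollary}

By (1) the first Chern class is a limit of symplectic classes, while $c_1(X)^3\to\infty$ as $g\to\infty$. For a complex weak Fano threefold one has $c_1^3\le72$ \cite{P}. We do not settle whether every monotone symplectic six-manifold is algebraic (for higher dimensions see \cite{FP}). Our results concern one deformation class on $X$, and they leave the cone undetermined for general $(A,g)$ of small genus.

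\section{Preliminary}

\subsection{Fano threefolds}\label{fano}

We use the following facts, for which see \cite{IP}. A Fano threefold $Y$ is simply connected, $H_2(Y;\Z)$ is torsion free, $h^{2,0}(Y)=0$ and $\rho=b_2(Y)\le10$. A general anticanonical divisor is a smooth K3 surface. The cone $\NE(Y)$ is rational polyhedral, and a class is K\"ahler if and only if it is positive on every extremal ray.

By \cite{Mo,IP}, each extremal ray is of one of the following kinds.
\begin{itemize}
\item[(i)] It contracts a divisor $P$ covered by rational curves of anticanonical degree one. Then $P$ is a $\PP^1$-bundle over a smooth curve, a smooth quadric, a quadric cone, or a plane with normal bundle $\mathcal O(-2)$.
\item[(ii)] It contracts a plane $P$ with normal bundle $\mathcal O(-1)$ to a smooth point.
\item[(iii)] It contains a class of anticanonical degree two whose rational curves cover $Y$. This includes conic bundles, del Pezzo fibrations whose fiber is not $\PP^2$, and the case of $\rho=1$ and index at most two.
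\item[(iv)] It defines a $\PP^2$-bundle over $\PP^1$, or $Y$ is the quadric.
\item[(v)] $Y=\PP^3$.
\end{itemize}

\subsection{Blow-up along a symplectic curve}\label{blowup}

\begin{lemma}\label{hp}
Let $\omega$ be a K\"ahler form on $Y$. There is a connected $\omega$-symplectic surface of genus $g$ in the class $A$. Any two such surfaces are isotopic through symplectic surfaces.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a surface of genus $g$ with an area form of total area $\omega(A)>0$. Since $Y$ is simply connected, the maps $\Sigma\to Y$ of class $A$ form one homotopy class. In dimension six a generic such map is an embedding, and a generic homotopy between embeddings is an isotopy.

The space of injective linear maps $\R^2\to\R^6$ is $3$-connected, and the subspace of symplectic ones has the homotopy type of $S^5$. Hence the differential of an embedding can be deformed, through injective bundle maps, to an isosymplectic one. The same holds over $\Sigma\times[0,1]$ relative to the ends. Gromov's $h$-principle for isosymplectic embeddings of codimension at least four, including its one-parameter form, turns such formal solutions into genuine ones; see \cite[\S3.4.2]{Gr} and \cite[Chapter 12]{EM}.
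\end{proof}

We use the following model of the symplectic blow-up \cite{Mc}. Choose a compatible complex structure and a holomorphic structure on the symplectic normal bundle of $C$. A tubular neighborhood map, with derivative the identity along $C$, carries these to an integrable complex structure near $C$ which is tamed by $\omega$. Extend it to a tame almost complex structure $J_Y$. Let $\pi:X\to Y$ be the complex blow-up along $C$, and let $J_X$ be the lift of $J_Y$.

Let $\tau$ be a closed two-form on $X$ which is positive on the fibers of $E$. Every class with positive degree on $f$ contains such a form. On the unit sphere bundle of $X$, the function $\pi^*\omega(\xi,J_X\xi)$ is nonnegative and vanishes only on vectors tangent to these fibers. By compactness
\begin{equation}\label{bl}
\omega_\delta=\pi^*\omega+\delta\tau
\end{equation}
tames $J_X$ for all small $\delta>0$. These are the \emph{blow-up forms}.

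The auxiliary choices form a connected set. The set of K\"ahler forms is convex, and a symplectic surface stays symplectic for nearby forms. Hence Lemma \ref{hp} shows that the deformation class of \eqref{bl}, and with it the set $\C(X)\subset H^2(Y;\R)\oplus\R E$, depends only on $(Y,A,g)$.

Put $n=c_1\cdot A+2g-2>0$. This is the degree of the normal bundle of $C$. The even cohomology of $X$ is $H^{ev}(Y)\oplus\R E\oplus\R f$. For $D\in H^2(Y)$ and $\gamma\in H^4(Y)$ we have
\begin{equation}\label{ring}
DE=(D\cdot A)f,\qquad E^2=-A+nf,\qquad E\cdot f=-1,\qquad D\cdot f=E\cdot\gamma=0 .
\end{equation}

\subsection{Gromov--Witten invariants}\label{axioms}

We need only the genus zero invariants with even insertions. They are deformation invariant and satisfy the dimension, fundamental class, divisor and splitting axioms. See \cite{LS}, or \cite{RT}, which applies because every symplectic six-manifold is semi-positive. For projective manifolds they agree with the algebraic invariants \cite{LT2}.

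For $b\neq0$ the divisor axiom defines $\la u,u'\ra_b$, $\la u\ra_b$ and $N_b$ by removing divisor insertions from three-point invariants. A two-point invariant vanishes unless the complex degrees of $u$ and $u'$ are positive and add up to $c_1(X)\cdot b+2$. In particular it vanishes unless $0\le c_1(X)\cdot b\le4$. Define the operator $G_b$ on $H^{ev}(X)$ by $(G_bu,u')=\la u,u'\ra_b$, where $(\ ,\ )$ is the Poincar\'e pairing.

We also use the blow-up formula of Hu \cite{Hu}. If the center is a curve of genus at least one, $0\ne\beta\in H_2(Y)\subset H_2(X)$ and $u,u'\in H^*(Y)$, then
\begin{equation}\label{hu}
\la u,u'\ra^X_\beta=\la u,u'\ra^Y_\beta .
\end{equation}

\section{Symplectic curves on K3 surfaces}\label{k3}

Let $S$ be a complex K3 surface and $\Lambda=H^2(S;\Z)$. A \emph{root} is a class in $\Lambda$ of square $-2$. In this section products denote the intersection form of $S$.

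\subsection{Hyperk\"ahler structures}

The parallel two-forms of a hyperk\"ahler metric on $S$ span a positive three-space $W\subset\Lambda\otimes\R$. Let $\omega_w$ be the parallel form in the class $w\in W$. Each unit vector $u\in W$ determines a complex structure $J_u$ with K\"ahler form $\omega_u$ and period plane $u^\perp\cap W$, and
\begin{equation}\label{angle}
\omega_w(\xi,J_u\xi)=(w\cdot u)\,\omega_u(\xi,J_u\xi).
\end{equation}
Write $x=x^++x^-$ for the decomposition along $W\oplus W^\perp$, and put $|x^\pm|^2=\pm(x^\pm)^2$. The Picard group of $J_u$ is $\{m\in\Lambda\mid m^+\in\R u\}$.

\begin{lemma}\label{torelli}
Let $\sigma$ be a K\"ahler form on $S$, with class $\kappa$. Let $\Pi\subset\kappa^\perp$ be a positive two-plane such that no root is orthogonal to both $\kappa$ and $\Pi$. Then the smooth manifold $S$ has a hyperk\"ahler structure with $W=\R\kappa\oplus\Pi$ and $\omega_\kappa=\sigma$.
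\end{lemma}

\begin{proof}
The Grassmannian of positive two-planes in $\kappa^\perp$ is connected. The excluded planes form a locally finite union of submanifolds of codimension two. So $\Pi$ can be joined to the period plane of $S$ by a smooth path of allowed planes.

Marked K3 surfaces with a K\"ahler class are parametrized by exactly such data, by the Torelli theorem and the surjectivity of the refined period map \cite[Chapter VIII, \S\S12, 14]{BHPV}. Thus the path lifts to a smooth family of complex structures on $S$ for which $\kappa$ is K\"ahler. By Yau's theorem and the convexity of the set of K\"ahler forms, we get a path of symplectic forms in the class $\kappa$ from $\sigma$ to a Ricci-flat K\"ahler form with period plane $\Pi$. Pull the hyperk\"ahler structure back by the Moser isotopy.
\end{proof}

\begin{lemma}\label{rotate}
Let $\sigma$ be a K\"ahler form on $S$, with class $\kappa$. Let $c\in\Lambda$ be primitive, with $c^2=2g-2\ge0$ and $\kappa\cdot c>0$. Let $L\in\Lambda\otimes\R$ satisfy
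\[
L^2>0,\qquad \kappa\cdot L>-\sqrt{\kappa^2L^2}.
\]
Then the following hold.
\begin{itemize}
\item[(1)] The class $c$ is represented by a connected $\sigma$-symplectic surface of genus $g$.
\item[(2)] There are a complex structure $J$ on $S$ and a closed form $\lambda$ in the class $L$ such that both $\sigma$ and $\lambda$ tame $J$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1.} We find a positive plane $\Pi\subset\kappa^\perp$ and a unit vector $u\in W=\R\kappa\oplus\Pi$ with
\begin{equation}\label{u}
u\cdot\kappa>0,\qquad u\cdot L>|L^-|.
\end{equation}
Write $L=x\kappa+L_0$ with $L_0\perp\kappa$.

If $L_0^2>0$, take $\Pi\ni L_0$. Then $L^-=0$, and $\kappa,L$ are independent vectors of the Euclidean space $W$. So $u$ exists.

If $L_0^2\le0$, then $(\kappa\cdot L)^2\ge\kappa^2L^2$, and the hypothesis gives $x>0$. We can choose $\Pi$ with $|L_0^+|^2<L^2$. Indeed, if $L_0^2<0$ or $L_0=0$ we take $\Pi\perp L_0$. If $L_0$ is a nonzero null vector, we use that $O(2,19)$ is transitive on such vectors, so that $|L_0^+|$ can be made arbitrarily small. Now $u=\kappa/|\kappa|$ satisfies $u\cdot L>0$ and $(u\cdot L)^2-|L^-|^2=L^2-|L_0^+|^2>0$.

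{\bf Step 2.} The conditions \eqref{u} are open. After a small change of $\Pi$, none of the countably many nonzero vectors
\[
m-\frac{\kappa\cdot m}{\kappa\cdot c}\,c\in\kappa^\perp,\qquad m\in\Lambda\setminus\Z c,
\]
is orthogonal to $\Pi$. If $m^+=s\,c^+$, then $s=(\kappa\cdot m)/(\kappa\cdot c)$ and $m-sc\perp\Pi$. Therefore
\begin{equation}\label{pic}
\{m\in\Lambda\mid m^+\in\R c^+\}=\Z c .
\end{equation}
Note that $c^+\neq0$, because $\kappa\cdot c>0$. Hence $m^+\ne0$ for every nonzero $m\in\Lambda$, and Lemma \ref{torelli} applies. After a small change of $u$, the Picard group of $J=J_u$ is zero.

{\bf Step 3.} Let $I=J_{c^+/|c^+|}$. By \eqref{pic} its Picard group is $\Z c$. By Riemann--Roch, and since $c\cdot c^+>0$, the class $c$ is effective. Every effective class is a positive multiple of $c$, so all members of $|c|$ are reduced and irreducible.

The system $|c|$ has no base points. If $c^2=0$, this is because it has two distinct members, which are disjoint. If $c^2>0$, it is \cite[Theorem 3.1]{SD}. A general member is therefore a smooth connected curve of genus $g$. Since $\kappa\cdot c^+>0$, it is $\sigma$-symplectic by \eqref{angle}. This proves (1).

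{\bf Step 4.} By \eqref{angle} and \eqref{u}, $\sigma$ tames $J$. The surface $(S,J)$ contains no curves, so its K\"ahler cone is the whole component of the positive cone which contains $u$ \cite[Chapter 8, Theorem 5.2]{Huy}. By \eqref{u}, the $(1,1)$-class $(u\cdot L)u+L^-$ lies in this component. Let $\sigma'$ be a K\"ahler form in it, and let $w=L^+-(u\cdot L)u$. Then $\lambda=\sigma'+\omega_w$ represents $L$. It tames $J$ by \eqref{angle}, since $w\cdot u=0$. This proves (2).
\end{proof}

\subsection{The class of the curve}

\begin{lemma}\label{lattice}
Let $S\subset Y$ be a smooth anticanonical divisor. For every $g$ there is a primitive class $c\in\Lambda$ with $c^2=2g-2$ whose image in $H_2(Y;\Z)$ is $A$.
\end{lemma}

\begin{proof}
By the Lefschetz theorem $M=H^2(Y;\Z)$ is a primitive sublattice of $\Lambda$. It is even, of signature $(1,\rho-1)$ with $\rho\le10$. Such a lattice embeds primitively in the even unimodular lattice of signature $(2,18)$, and its primitive embedding in $\Lambda$ is unique up to isometry \cite[Theorems 1.12.4 and 1.14.4]{N}. Hence $M$ is orthogonal to a hyperbolic plane $U=\Z e+\Z e'\subset\Lambda$, where $e^2=e'^2=0$ and $e\cdot e'=1$.

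As $M$ is primitive in the unimodular lattice $U^\perp$, there is $c'\in U^\perp$ with $c'\cdot D=A\cdot D$ for all $D\in M$. Put $c=c'+e+me'$, where $m$ is determined by $c'^2+2m=2g-2$. This class is primitive because $c\cdot e'=1$. Its image is $A$ because $H_2(Y;\Z)$ is torsion free.
\end{proof}

\section{Inflation}\label{inflation}

The next lemma is the inflation of Lalonde and McDuff \cite{LM}, with a hypothesis suited to higher dimensions.

\begin{lemma}\label{infl}
Let $S$ be a closed symplectic hypersurface of $(X,\Omega)$ with normal bundle $\nu$. Let $\lambda$ be a closed form on $S$ representing $c_1(\nu)$. Suppose that $\Omega|_S+s\lambda$ is symplectic for all $s\ge0$. Then there is a closed form $\theta$, Poincar\'e dual to $S$, such that $\Omega+s\theta$ is symplectic for all $s\ge0$.
\end{lemma}

\begin{proof}
Let $p:\nu\to S$ be the projection and let $r$ be $\pi$ times the square of a Hermitian norm. Choose a connection form $\alpha$ on $\nu\setminus S$, with integral one on the unit circles and with $d\alpha=-p^*\lambda$. By the symplectic neighborhood theorem we may assume that, for some $\eta>0$,
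\[
\Omega=p^*(\Omega|_S)+d(r\alpha)\qquad\text{on }\{r<\eta\}.
\]
We take $\eta$ so small that $\Omega|_S+s\lambda$ is symplectic for all $s>-\eta$.

Let $\chi(r)$ be a nondecreasing function, equal to $0$ near $r=0$ and to $1$ for $r\ge\eta/2$. Put $\theta=p^*\lambda+d(\chi\alpha)$. This form is closed, vanishes for $r\geq\eta/2$ and has fiber integral one. So its extension by zero is dual to $S$. Moreover
\[
\Omega+s\theta=p^*\Omega|_S+\big(s(1-\chi)-r\big)\,p^*\lambda+(1+s\chi')\,dr\wedge\alpha .
\]
Since $s(1-\chi)-r>-\eta$, this is nondegenerate on both the horizontal and the vertical spaces, which are orthogonal for it.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lower}.}
Let $\omega$ be a K\"ahler form in the class $\kappa$, let $S\subset Y$ be a smooth anticanonical divisor, and put $\sigma=\omega|_S$. Take $c$ from Lemma \ref{lattice} and let $L=c_1|_S-c$. On $S$ we have
\[
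[\sigma]\cdot c=\kappa\cdot A>0,\qquad[\sigma]^2=c_1\cdot\kappa^2,\qquad[\sigma]\cdot L=\kappa\cdot(c_1^2-A),\qquad L^2=v .
\]
By \eqref{cond}, Lemma \ref{rotate} applies. It gives a symplectic surface $C\subset S$ of genus $g$ whose class in $Y$ is $A$, together with $J$ and $\lambda$.

The symplectic normal bundle of $C$ in $Y$ is the sum of its normal bundle $N_1$ in $S$ and the restriction $N_2$ of the normal bundle of $S$. In \S\ref{blowup}, choose the holomorphic structure so that it respects this splitting, and choose a tubular neighborhood map which takes $N_1$ into $S$. Then $S$ is a complex hypersurface near $C$. Its proper transform $\widetilde S\subset X$ is mapped diffeomorphically onto $S$ by $\pi$, and is dual to $c_1-E=c_1(X)$. Since $E$ meets $\widetilde S$ transversally in $C$, the normal bundle of $\widetilde S$ has first Chern class $L$.

Choose $\tau$ in \eqref{bl} in the class $c_1(X)$. The restriction of $\omega_\delta$ to $\widetilde S\cong S$ is $\sigma+\delta\tau|_{\widetilde S}$, which tames $J$ for small $\delta$. Since $\lambda$ also tames $J$, the form $\omega_\delta|_{\widetilde S}+s\lambda$ is symplectic for all $s\ge0$. By Lemma \ref{infl},
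\[
\kappa+(\delta+s)\,c_1(X)\in\C(X)\qquad\text{for all }s\ge0 .
\]
As $\delta$ can be taken arbitrarily small, the theorem follows. \hfill$\Box$

\section{Gromov--Witten invariants of the blow-up}\label{gw}

\subsection{The exceptional classes}

Write the classes in $H_2(X;\Z)$ as $\beta_j=\beta-jf$, with $\beta\in H_2(Y;\Z)$ and $j\in\Z$. Then $E\cdot\beta_j=j$ and $c_1(X)\cdot\beta_j=c_1\cdot\beta-j$.

\begin{lemma}\label{exc}
If $G_{\beta_j}\ne0$, then $\beta\in\NE(Y)$. If $\beta=0$, then $\beta_j=f$. The operator $G=G_f$ vanishes on $H^{ev}(Y)$, and $GE=-E$, $Gf=-f$.
\end{lemma}

\begin{proof}
The class $\beta_j$ has positive area for all blow-up forms. Letting $\delta\to0$ in \eqref{bl}, we get $\kappa\cdot\beta\ge0$ for every K\"ahler class $\kappa$. This is the first assertion.

If $\beta=0$, every $J_X$-holomorphic stable map of class $\beta_j$ projects to a point. So it covers a fiber of $E$, and $\beta_j=mf$ with $m\ge1$. For $m\ge2$ the two insertions include a point, or are both curve classes. We can choose the point outside $E$, and we can choose two curves which meet no common fiber. Hence $G_{mf}=0$.

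For $m=1$ the moduli space is $C$. It is regular, since a fiber has normal bundle $\mathcal O\oplus\mathcal O(-1)$. Thus $\la u,u'\ra_f=(u\cdot f)(E\cdot u')$ for $u\in H^2(X)$ and $u'\in H^4(X)$, which gives the stated values of $G$.
\end{proof}

\subsection{A recursion}

Fix a nonzero integral class $\beta\in\NE(Y)$ and put $k=c_1\cdot\beta\ge1$. Choose a K\"ahler class $D$ on $Y$ with $D\cdot\beta=1$, and put $d=D\cdot A>0$. Abbreviate $\la\cdots\ra_{\beta_j}$ to $\la\cdots\ra_j$ and $N_{\beta_j}$ to $N_j$.

Consider the WDVV equation in the class $\beta_j$, with insertions $D,E,u,u'$ where $u,u'$ are even. Odd classes in the diagonal do not contribute, for reasons of parity. We separate the splittings in which one of the two classes is $0$ or $f$. By Lemma \ref{exc} the equation becomes
\begin{equation}\label{wdvv}
\la(jD-E)u,u'\ra_j-\la u,(jD-E)u'\ra_j+\la Gu,u'\ra_{j+1}-\la u,Gu'\ra_{j+1}+\varepsilon_j(u,u')=0,
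\end{equation}
where
\[
\varepsilon_j(u,u')=\sum\big((D\cdot\beta')j''-(D\cdot\beta'')j'\big)\,\big(G_{\beta'_{j'}}u,\;G_{\beta''_{j''}}u'\big).
\]
This is a finite sum over $j'+j''=j$ and over $\beta'+\beta''=\beta$, with $\beta',\beta''$ nonzero integral classes in $\NE(Y)$. We call $\beta$ \emph{indecomposable} if there is no such decomposition. A primitive class on an extremal ray is indecomposable.

Let $D'\in H^2(Y)$ and $\gamma\in H^4(Y)$. By \eqref{ring},
\begin{gather*}
(jD-E)D'=jDD'-(D'\cdot A)f,\qquad (jD-E)E=A+(jd-n)f,\\
(jD-E)\gamma=j(D\cdot\gamma)\,\pt,\qquad (jD-E)f=\pt .
\end{gather*}
Suppose that $\varepsilon_j=0$. Then \eqref{wdvv} gives the following identities. The pair $(u,u')$ is shown on the left.

For $k-j=4$:
\begin{align}
(\gamma,\pt)&:& j\la\pt,\pt\ra_j&=0,\label{e1}\\
(f,\pt)&:& \la f,\pt\ra_{j+1}&=\la\pt,\pt\ra_j .\label{e2}
\end{align}

For $k-j=3$:
\begin{align}
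(D',\pt)&:& j\la DD',\pt\ra_j&=(D'\cdot A)\la f,\pt\ra_j,\label{e3}\\
(E,\pt)&:& (j+1)\la\pt\ra_{j+1}&=\la A+(jd-n)f,\pt\ra_j,\label{e4}\\
(\gamma,f)&:& \la\gamma,f\ra_{j+1}&=\la\gamma-j(D\cdot\gamma)f,\pt\ra_j .\label{e5}
\end{align}

For $k-j=2$:
\begin{align}
(D',\gamma)&:& j\la DD',\gamma\ra_j&=(D'\cdot A)\la f,\gamma\ra_j+j(D'\cdot\beta)(D\cdot\gamma)\la\pt\ra_j,\label{e6}\\
(E,f)&:& \la A+(jd-n)f,f\ra_j&=j\la\pt\ra_j,\label{e7}\\
(D,f)&:& \la f\ra_{j+1}&=\la\pt\ra_j+\la d\,f-jD^2,f\ra_j,\label{e8}\\
(E,\gamma)&:& (j+1)\la\gamma\ra_{j+1}&=\la A+(jd-n)f,\gamma\ra_j-j^2(D\cdot\gamma)\la\pt\ra_j .\label{e9}
\end{align}

For $k-j=1$:
\begin{align}
(D,E)&:& (j+1)N_{j+1}&=\la A-j^2D^2+(2jd-n)f\ra_j .\label{e10}
\end{align}
If $\varepsilon_j\neq0$, one subtracts $\varepsilon_j(D,E)$ from the right side of \eqref{e10}. By the hard Lefschetz theorem on $Y$, every class in $H^4(Y)$ is of the form $DD'$.

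\begin{lemma}\label{van}
We have $G_{\beta_j}=0$ for $j<0$, $G_\beta f=0$, and $\varepsilon_j=0$ for $j\le0$.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $j\le0$. By the inductive hypothesis, a nonzero term of $\varepsilon_j$ must have $j',j''\ge0$. Hence $j'=j''=0$, and then its coefficient vanishes. So $\varepsilon_j=0$ and the identities above hold.

We now argue by increasing induction on $j\le0$. There is nothing to prove if $k-j>4$. Assume that $G_{\beta_{j-1}}=0$.
\begin{itemize}
\item If $k-j=4$, the only invariant is $\la\pt,\pt\ra_j$. It vanishes for $j<0$ by \eqref{e1}.
\item If $k-j=3$, then \eqref{e2} for $j-1$ gives $\la f,\pt\ra_j=0$. For $j<0$, \eqref{e3} gives $\la\gamma,\pt\ra_j=0$.
\item If $k-j=2$, then \eqref{e4} and \eqref{e5} for $j-1$ give $j\la\pt\ra_j=0$ and $\la\gamma,f\ra_j=0$. Since $jd-n<0$, \eqref{e7} gives $\la f,f\ra_j=0$. For $j<0$, \eqref{e6} shows that the remaining invariants vanish.
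\item If $k-j=1$, then \eqref{e8} and \eqref{e9} for $j-1$ give $\la f\ra_j=0$ and $j\la\gamma\ra_j=0$.
\end{itemize}
As $k-j\ge1$, these are all the cases.
\end{proof}

\subsection{The invariants of Chern number zero}

\begin{lemma}\label{formula}
Below, ``const'' denotes a number which is independent of $g$.
\begin{itemize}
\item[(1)] If $k=1$, then $N_1=\la A\ra^Y_\beta$.
\item[(2)] If $k=2$, then $N_2=-g\,\la\pt\ra^Y_\beta+\mathrm{const}$. If moreover $\beta$ is indecomposable and $\la\pt\ra^Y_\beta=0$, then $2N_2=\la A,A-D^2\ra^Y_\beta$.
\item[(3)] If $k=3$, $\beta$ is indecomposable and $n\ne d$, then $N_3=-g\,\la A-2D^2,\pt\ra^Y_\beta+\mathrm{const}$.
\item[(4)] If $Y=\PP^3$ and $\beta$ is the class of a line, then $N_4=Q(d,g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{van} and \eqref{hu} express the invariants with $j=0$ through those of $Y$. Recall that $n=2g+\mathrm{const}$.

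(1) This is \eqref{e10} for $j=0$.

(2) By \eqref{e8} and \eqref{e9} for $j=0$, we have $\la f\ra_1=\la\pt\ra^Y_\beta$ and $\la\gamma\ra_1=\la A,\gamma\ra^Y_\beta$. Hence
\[
2N_2=\la A,A-D^2\ra^Y_\beta+(2d-n)\la\pt\ra^Y_\beta-\varepsilon_1(D,E).
\]
In $\varepsilon_1$ both $\beta'$ and $\beta''$ have anticanonical degree one, and $\{j',j''\}=\{0,1\}$. By Lemma \ref{van}, \eqref{hu} and (1), their invariants do not depend on $g$. The intersection numbers of divisor classes with curve classes do not depend on $g$ either. So $\varepsilon_1(D,E)$ is constant, and it is zero if $\beta$ is indecomposable.

(3) Put $r=\la A,\pt\ra^Y_\beta$ and $e=\la D^2,\pt\ra^Y_\beta$. By \eqref{e4} and \eqref{e5} for $j=0$,
\[
\la\pt\ra_1=r,\qquad\la\gamma,f\ra_1=\la\gamma,\pt\ra^Y_\beta .
\]
Now \eqref{e7} gives $(d-n)\la f,f\ra_1=0$, so $\la f,f\ra_1=0$. By \eqref{e6}, the invariants $\la\gamma,\gamma'\ra_1$ with $\gamma,\gamma'\in H^4(Y)$ are constant. By \eqref{e8} and \eqref{e9},
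\[
\la f\ra_2=r-e,\qquad 2\la\gamma\ra_2=-n\la\gamma,\pt\ra^Y_\beta+\mathrm{const}.
\]
Finally \eqref{e10} gives
\[
3N_3=-\tfrac n2(r-4e)-n(r-e)+\mathrm{const}=-\tfrac{3n}2(r-2e)+\mathrm{const}.
\]

(4) Here $D=H$, $D^2=\beta=\ell$, $A=d\ell$ and $n=4d+2g-2>2d$. Put $h=\frac12(d-1)(d-2)-g$. Starting from $\la\pt,\pt\ra_0=1$, the identities \eqref{e2}--\eqref{e9} give in turn
\begin{gather*}
\la f,\pt\ra_1=1,\qquad\la\ell,\pt\ra_1=d,\qquad\la\pt\ra_2=h,\qquad\la\ell,f\ra_2=d-1,\\
\la\ell,\ell\ra_2=h+\tfrac12d(d-1),\qquad\la f,f\ra_2=1,\\
\la f\ra_3=\tfrac12(d-2)(d-3)-g,\qquad\la\ell\ra_3=\tfrac13(d-1)(d-2)(d-3)-(d-2)g .
\end{gather*}
By \eqref{e10},
\[
4N_4=(d-9)\la\ell\ra_3+(2d+2-2g)\la f\ra_3=4Q(d,g).\qedhere
\]
\end{proof}

\section{The extremal rays}\label{rays}

\noindent{\bf Proof of Theorem \ref{upper}.}
There are finitely many rays, and we treat them according to the list in \S\ref{fano}. The invariants of $Y$ which occur are of the type computed in \cite{R1}; we recall their values.

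\medskip
{\bf Case (i).} Let $\beta$ be the class of a ruling or line of $P$, so that $k=1$. The stable maps of class $\beta$ are exactly these curves. If $P$ is a $\PP^1$-bundle, a smooth quadric or a quadric cone, the moduli space has the expected dimension one. Its virtual class is then a nonzero effective cycle, which sweeps out a positive multiple of $P$.

If $P$ is a plane with normal bundle $\mathcal O(-2)$, the moduli space is the dual plane. The obstruction bundle has fiber $H^1(\ell,\mathcal O(-2))$ over a line $\ell$. By the Koszul resolution of the incidence variety it is $\mathcal O(-1)$. So the virtual class is minus a pencil of lines, and it sweeps out $-P$.

In all cases $\la\gamma\ra^Y_\beta=m\,(P\cdot\gamma)$ with $m\ne0$. By Lemma \ref{formula}(1) and (A1), $N_1=m\,(P\cdot A)\ne0$.

\medskip
{\bf Case (ii).} Let $\beta$ be the class of a line in $P$. Then $k=2$, and $\beta$ is primitive because $P\cdot\beta=-1$. The lines are regular, so
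\[
\la\pt\ra^Y_\beta=0,\qquad\la\gamma,\gamma'\ra^Y_\beta=(P\cdot\gamma)(P\cdot\gamma').
\]
Since $D\cdot\beta=1$, we have $P\cdot D^2=1$. By Lemma \ref{formula}(2) and (A1), $2N_2=(P\cdot A)(P\cdot A-1)\ne0$.

\medskip
{\bf Case (iii).} Let $\beta$ be the covering class with $k=2$. A rational curve through a very general point is free, and so has anticanonical degree at least two. Therefore every stable map of class $\beta$ through such a point is birational onto a free curve. These maps are regular, and at least one exists. Hence $\la\pt\ra^Y_\beta>0$. By Lemma \ref{formula}(2), $N_2\ne0$ for large $g$.

\medskip
{\bf Case (iv).} Let $\beta$ be the class of a line. It is primitive and $k=3$.

For a $\PP^2$-bundle, the lines through a point sweep out the fiber $F$ once. Thus $\la\gamma,\pt\ra^Y_\beta=F\cdot\gamma$ and $F\cdot D^2=1$, which gives $\la A-2D^2,\pt\ra^Y_\beta=A\cdot F-2$.

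On the quadric, the lines through a point sweep out a hyperplane section, and $D^2=2\beta$. This gives $\la A-2D^2,\pt\ra^Y_\beta=\deg A-4$.

By (A2) and Lemma \ref{formula}(3), $N_3\ne0$ for large $g$.

\medskip
{\bf Case (v).} By Lemma \ref{formula}(4), $N_4=Q(d,g)$. This is a quadratic polynomial in $g$ with leading coefficient $\frac12$, so it is nonzero for large $g$. \hfill$\Box$

\section{The symplectic cone}

\subsection{Proofs of the main theorems}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\kappa+t\,c_1(X)\in\C(X)$. Since $G_f\ne0$, the class $f$ has positive area, that is, $t>0$. By Theorem \ref{upper}, each extremal ray contains a class $\beta$ such that $\beta-(c_1\cdot\beta)f$ has positive area. This area equals $\kappa\cdot\beta$. Hence $\kappa$ is K\"ahler.

For the converse we show that, for large $g$, condition \eqref{cond} holds for all K\"ahler classes $\kappa$ at once. Let $\kappa_1,\dots,\kappa_m$ generate the nef cone, and let $I$ be the set of indices $i$ with $c_1\cdot\kappa_i^2>0$. Write $\kappa=\sum x_i\kappa_i$ with $x_i\ge0$, and put $x=\sum_{i\in I}x_i$.

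By (A3), $\kappa_i\cdot(c_1^2-A)\ge0$ for $i\notin I$. Also $c_1\cdot\kappa_i\cdot\kappa_j\ge0$ for all $i,j$. So there are positive constants $B,B'$, depending only on $Y$ and $A$, with
\[
\kappa\cdot(c_1^2-A)\ge-Bx,\qquad c_1\cdot\kappa^2\ge B'x^2 .
\]
Since $c_1\cdot\kappa^2>0$, condition \eqref{cond} holds as soon as $v>B^2/B'$. This is true for large $g$, and Theorem \ref{lower} completes the proof. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{p3}.}
The classes $f$ and $\ell-4f$ have nonzero invariants, by Lemma \ref{exc} and Lemma \ref{formula}(4). Their areas in the class $aH-bE$ are $b$ and $a-4b$. This gives one inclusion.

For the other, note that $aH-bE=(a-4b)H+b\,c_1(X)$ and $v=62-8d+2g$. For $\kappa$ a positive multiple of $H$, condition \eqref{cond} reads
\[
v>0,\qquad 16-d>-2\sqrt v .
\]
If $d\le15$ and $g\ge4d-30$, this is clear. If $g>1+d^2/8$, it follows from the identity $4v-(16-d)^2=8(g-1)-d^2$. Now apply Theorem \ref{lower}. \hfill$\Box$

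\subsection{Properties of the forms near the first Chern class}

\noindent{\bf Proof of Corollary \ref{cor}.}
(1) This is immediate from Theorem \ref{main}.

(2) The quadratic form $y\mapsto c_1(X)\cdot y^2$ on $H^2(X;\R)$ is the pull-back of the intersection form of $\widetilde S$. Under restriction to $\widetilde S$, the class $E$ goes to $c$. Write $c=a+c_0$, with $a\in H^2(Y;\R)$ and $c_0\perp H^2(Y;\R)$. The class $a$ depends only on $A$, so $c_0^2=2g-2-a^2>0$ for large $g$. Thus the form is nondegenerate of signature $(2,\rho-1)$.

The same then holds with $c_1(X)$ replaced by any nearby class. For a K\"ahler class, the Hodge--Riemann relations show that the positive index is $2h^{2,0}+1$, which is odd.

(3) By \eqref{ring},
\[
(\kappa+t\,c_1(X))^2\cdot E=2t\,\kappa\cdot A-t^2(2g-2-c_1\cdot A).
\]
For large $g$ this is negative near $(\kappa,t)=(0,1)$, whereas a symplectic hypersurface has positive volume. \hfill$\Box$

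\begin{remark}
Condition (A3) is necessary in Theorem \ref{main}. If $F$ is nef and $c_1\cdot F^2=0$, then $F^2=0$, and
\[
(F+t\,c_1(X))^3=3t^2\,F\cdot(c_1^2-A)+t^3v .
\]
When (A3) fails, this is negative for small $t>0$. The cone in Theorem \ref{main} then contains classes of negative volume, whatever the genus.
\end{remark}

\end{document}
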